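\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor={blue!60!black},citecolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf A Short Proof that Gap-Planar Graphs\\ have Linear Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wood proved that the $r$-shallow minors of a $k$-gap-planar graph have density at most $18(k+1)(r+1)$. We give a one-page proof of this theorem, based on one extremal choice followed by random sampling. It needs no auxiliary graph class, no redrawing, and no Hanani--Tutte Theorem. The proof works unchanged on every surface. It also yields a short proof of the theorem of Karol and Wood on the expansion of sparse region intersection graphs.
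\end{abstract}

\section{Introduction}

The study of beyond planar graphs asks which properties of planar graphs survive when a drawing\footnote{Graphs are finite and simple. In a \defn{drawing}, the vertices are distinct points, and each edge is a simple curve that joins its ends and avoids the other vertices. A \defn{crossing} is a point interior to two edges. There are finitely many crossings, and none lies on three edges. Adjacent edges may cross, and two edges may cross repeatedly.} may have a limited amount of crossing; see the survey \cite{DLM19}. This paper concerns a class introduced by Bae et al.~\cite{Bae18}. Suppose that each crossing of a drawing is \defn{charged} to one of its two edges. If this can be done with no edge charged more than $k$ times, then the drawing is \defn{$k$-gap-planar}. A graph with such a drawing in the plane is also called \defn{$k$-gap-planar}.

We measure the sparsity of these graphs by shallow minors, following Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Sparsity}. A \defn{model} $\mu$ of a graph $H$ in a graph $G$ assigns to each $v\in V(H)$ a non-empty connected subgraph $\mu(v)$ of $G$, its \defn{branch set}, so that:
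\begin{itemize}
\item the branch sets are pairwise disjoint, and
\item some edge of $G$ joins $\mu(u)$ to $\mu(v)$ whenever $uv\in E(H)$.
\end{itemize}
If such a model exists, then $H$ is a \defn{minor} of $G$. It is an \defn{$r$-shallow minor} if the model can be chosen so that each $\mu(v)$ has a \defn{centre}, meaning a vertex within distance $r$ in $\mu(v)$ of all of $\mu(v)$. The \defn{density} of $H$ is $|E(H)|/|V(H)|$ (or $0$ if $H$ has no vertices), and \defn{$\nabla_r(G)$} denotes the largest density among the $r$-shallow minors of $G$. A class has \defn{linear expansion} if $\nabla_r(G)=O(r+1)$ uniformly over its members. Our aim is a simple proof of the following result.

\begin{thm}[Wood \cite{Wood25}]\label{Main}
Let $k,r\geq0$ be integers. If $G$ is $k$-gap-planar, then
$$\nabla_r(G)\leq 18(k+1)(r+1).$$
\end{thm}

Wood~\cite{Wood25} remarked that the only proof known passed through a larger class, the gap-cover-planar graphs. The proof here is direct. It uses just two facts about planar graphs: their minors are planar, and their density is at most $3$.

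Section~\ref{Background} compares our argument with earlier ones. Section~\ref{Shallow} contains the whole proof of Theorem~\ref{Main}. Sections~\ref{Surfaces} and~\ref{Regions} extend it to surfaces and to region intersection graphs.

\section{Background}\label{Background}

Eppstein and Gupta~\cite{EG17} showed that gap-planar graphs have small separators. By a theorem of Dvo\v{r}\'ak and Norin~\cite{DN16}, this bounds $\nabla_r$ by a polynomial in $r$. We know of two proofs of a linear bound. Both use the random sampling method of Clarkson and Shor~\cite{CS89}, in the form applied to drawings by Pinchasi (see \cite[Lemma~4.1]{AFPS14}), and so does ours.

Wood~\cite{Wood25} defines $k$-gap-cover-planar drawings. He redraws an $r$-shallow minor $H$ in a thin neighbourhood of the drawing of $G$, and checks that the result is $(2r+1)k$-gap-cover-planar. Sampling then leaves a subgraph of $H$ in which only adjacent edges cross. This subgraph is planar by the Hanani--Tutte Theorem~\cite{Tutte70}.

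Karol and Wood~\cite{KW26} prove linear expansion for sparse region intersection graphs (Theorem~\ref{RIG} below). Treating the vertices and edges of a drawing as regions, one obtains Theorem~\ref{Main} with a larger constant. They represent each edge of $H$ by a carefully chosen path, sample the branch sets, and show that what survives is essentially a minor of the host graph. The model of this minor is built by a case analysis and an induction over an ordering of the branch sets.

We follow the plan of Karol and Wood. What is new is the treatment of the one real difficulty. Sampling can clear the path representing an edge $uv$ of interference from other branch sets. It cannot remove crossings between $\mu(u)$ and $\mu(v)$, since both must be kept. Before sampling, we choose the path to minimise the number of these crossings charged to it. Any such crossing that still caused a conflict would then be a shortcut to a better path. This exchange argument (Lemma~\ref{Minor}) replaces both the Hanani--Tutte Theorem and the inductive construction.

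\section{Shallow Minors}\label{Shallow}

Fix a $k$-gap-planar drawing of $G$, and a model $\mu$ of a graph $H$ in $G$ in which each $\mu(v)$ has a centre $c_v$. We use the vertices of $H$ as colours. Give colour $v$ to the vertices and edges of $\mu(v)$. For each edge $uv$ of $H$, select one edge of $G$ between $\mu(u)$ and $\mu(v)$, and colour it $u$ or $v$ arbitrarily. Delete all uncoloured vertices and edges.

Let $G'$ be the planar graph obtained by turning every crossing into a vertex. Give each crossing the colour of the edge to which it is \emph{not} charged. Let $X_v\subseteq V(G')$ consist of the vertices of $\mu(v)$ and the crossings on edges of colour $v$. For $u\neq v$, a vertex in both $X_u$ and $X_v$ is a crossing of two edges coloured $u$ and $v$. Hence
\begin{equation}\label{Two}
\text{every vertex in $X_u\cap X_v$ has colour $u$ or $v$.}
\end{equation}

A \defn{$v$-path} is a path in $G'[X_v]$ that starts at $c_v$, and whose vertices have at most $(r+1)k$ colours other than $v$. A \defn{route} for $uv\in E(H)$ consists of a $u$-path and a $v$-path whose last vertices are adjacent in $G'$. Its \defn{cost} is the number of vertices of colour $v$ on the $u$-path, plus the number of vertices of colour $u$ on the $v$-path.

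\begin{lem}\label{Route}
Every edge $uv$ of $H$ has a route.
\end{lem}

\begin{proof}
Say the selected edge $xy$ has colour $u$, where $x\in\mu(u)$ and $y\in\mu(v)$. Go from $c_u$ to $x$ along at most $r$ edges of $\mu(u)$, and continue along $xy$ to the last vertex of $G'$ before $y$. This is a walk in $G'[X_u]$. Each of its vertices not coloured $u$ is a crossing charged to one of the at most $r+1$ edges followed. So the walk contains a $u$-path with the same ends. Likewise, going from $c_v$ to $y$ in $\mu(v)$ gives a $v$-path ending at $y$.
\end{proof}

For each $uv\in E(H)$, fix a route of minimum cost, with $u$-path $Q_{uv}$ and $v$-path $Q_{vu}$. For $S\subseteq V(H)$, let \defn{$H_S$} be the subgraph of $H[S]$ with vertex set $S$ that keeps an edge $uv$ exactly when no vertex on its route has a colour in $S\setminus\{u,v\}$.

\begin{lem}\label{Minor}
For every $S\subseteq V(H)$, the graph $H_S$ is a minor of $G'$.
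\end{lem}

\begin{proof}
For $v\in S$, let $\nu(v)$ be the union of $c_v$ and the paths $Q_{vw}$ with $vw\in E(H_S)$. Then $\nu(v)$ is connected, and an edge of $G'$ joins $\nu(v)$ to $\nu(w)$ for each $vw\in E(H_S)$. So $\nu$ is a model of $H_S$, provided that these subgraphs are disjoint.

Suppose that $\nu(u)$ and $\nu(v)$ share a vertex $z$, where $u\neq v$. By \eqref{Two}, we may assume that $z$ has colour $v$. In particular, $z\neq c_u$. By the definition of $H_S$, the only path of $\nu(u)$ on which colour $v$ may appear is $Q_{uv}$. So $uv\in E(H_S)$ and $z\in Q_{uv}$. Also, $z\in Q_{vw}$ for some $vw\in E(H_S)$ (if $z=c_v$, take $w=u$).

Follow $Q_{uv}$ until just before $z$, and follow $Q_{vw}$ as far as $z$. These two paths form a route for $uv$. The first has fewer vertices of colour $v$ than $Q_{uv}$. The second has no more vertices of colour $u$ than $Q_{vu}$: it is part of $Q_{vu}$ if $w=u$, and otherwise it avoids colour $u$, because $vw\in E(H_S)$. So this route is cheaper than the one we fixed, a contradiction.
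\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\ell:=2(r+1)k$. Put each vertex of $H$ into $S$ independently with probability $p:=1/(\ell+1)$. The route for $uv$ has at most $\ell$ colours besides $u$ and $v$. So $uv\in E(H_S)$ with probability at least $p^2(1-p)^{\ell}\geq p^2/e$. By Lemma~\ref{Minor}, $H_S$ is planar, and thus $|E(H_S)|\leq3|S|$. Taking expectations gives $p^2|E(H)|/e\leq 3p\,|V(H)|$. Therefore the density of $H$ is at most
\[
3e/p=3e\big(2(r+1)k+1\big)<18(k+1)(r+1).\qedhere
\]
\end{proof}

\section{Surface Extensions}\label{Surfaces}

A graph is \defn{$(g,k)$-gap-planar} if some surface of Euler genus at most $g$ carries a $k$-gap-planar drawing of it. For these graphs, and indeed for their gap-cover analogues, Wood~\cite{Wood25} proved that $\nabla_r(G)\leq6(g+3152)(k+1)(r+1)$. The Hanani--Tutte Theorem is not available on general surfaces, so his proof relies on results about $K_{3,t}$ by Fulek and Kyn\v{c}l~\cite{FK22} and by Kostochka and Prince~\cite{KP10}. Our proof needs only Euler's formula, and gives a bound of order $\sqrt g$. That order also follows from \cite{KW26}, with a larger constant.

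\begin{thm}\label{Genus}
If $G$ is $(g,k)$-gap-planar and $r\geq0$ is an integer, then
$$\nabla_r(G)\leq e\big(3+\sqrt{3g/2}\big)\big(2(r+1)k+1\big).$$
\end{thm}

\begin{proof}
Lemmas~\ref{Route} and~\ref{Minor} do not depend on the surface. Now $G'$ has Euler genus at most $g$, and hence so does its minor $H_S$. If $n:=|S|\geq1$, then Euler's formula shows that the density of $H_S$ is at most $\min\{3+3g/n,\,n/2\}\leq3+\sqrt{3g/2}$. Use this bound in place of $3$ in the proof of Theorem~\ref{Main}.
\end{proof}

\section{Region Intersection Graphs}\label{Regions}

A graph $G$ is a \defn{region intersection graph} over a graph $G'$ if there are non-empty connected subgraphs $(A_x:x\in V(G))$ of $G'$ such that distinct vertices $x$ and $y$ are adjacent exactly when $A_x$ meets $A_y$. Our exchange argument also proves the main result of \cite{KW26}, with the same constant. As in that paper, we orient $G$ and set aside some vertices of degree at most $1$.

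\begin{thm}[Karol and Wood \cite{KW26}]\label{RIG}
Let $d,r\geq0$ be integers and let $t\geq1$. Let $G$ be a region intersection graph over $G'$. If every subgraph of $G$ has density at most $d$, and every minor of $G'$ has density at most $t$, then
$$\nabla_r(G)\leq et\big(2(r+1)d+1\big).$$
\end{thm}

\begin{proof}
By Hakimi's theorem~\cite{Hakimi65}, a graph whose subgraphs all have density at most $d$ has an orientation with outdegrees at most $d$. Orient $G$ in this way. Let $\mu$ be a model of $H$ in $G$ with centres $x_v$, and pick a vertex $c_v$ of $A_{x_v}$ for each $v\in V(H)$.

A $v$-path is now a path in $G'$ from $c_v$ in which each vertex $z$ has a label $x\in\mu(v)$ with $z\in A_x$. We require that $c_v$ is labelled $x_v$, and that at most $r+1$ labels are used. A vertex $z$ with label $x$ is \defn{below} $w\in V(H)\setminus\{v\}$ if $z\in A_y$ for some out-neighbour $y\in\mu(w)$ of $x$. In total, the vertices of a $v$-path are below at most $(r+1)d$ vertices of $H$.

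Allow the two paths of a route to have equal or adjacent last vertices. Every edge $uv$ of $H$ has a route, since an edge $xy$ between $\mu(u)$ and $\mu(v)$ yields a $u$-path and a $v$-path to a common vertex of $A_x$ and $A_y$. Define costs, the paths $Q_{uv}$, and the graphs $H_S$ as before, reading ``is below $w$'' for ``has colour $w$''.

Fix $S$. If $c_u$, with label $x_u$, is below some $v\in S$, then $u$ has no neighbour in $H_S$ except possibly $v$. Delete all such vertices $u$ from $H_S$ to obtain $H'$, and define $\nu$ as in Lemma~\ref{Minor} using the edges of $H'$. Suppose that $\nu(u)$ and $\nu(v)$ share a vertex $z$, where $u\neq v$. Say $z$ has label $x$ on a path of $\nu(u)$, and label $y$ on a path of $\nu(v)$. Then $xy\in E(G)$, and we may assume that this edge is directed towards $y$. So $z$ is below $v$ on its $u$-path, and is therefore not the first vertex of that path. The exchange in Lemma~\ref{Minor} now gives a cheaper route for $uv$, a contradiction.

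Hence the subgraphs $\nu(v)$ are disjoint. In particular, the route for each edge of $H'$ has distinct, and thus adjacent, last vertices. So $H'$ is a minor of $G'$, and
$$|E(H_S)|\leq t\,|V(H')|+|S\setminus V(H')|\leq t\,|S|.$$
Sampling with $p:=1/(2(r+1)d+1)$, as for Theorem~\ref{Main}, completes the proof.
\end{proof}

\section{Open Problems}

We finish with two questions.

\begin{itemize}
\item Wood~\cite{Wood25} proves the bound in Theorem~\ref{Main} for the larger class of $k$-gap-cover-planar graphs, which Section~\ref{Shallow} does not cover. Can that extension also be proved from Euler's formula alone? The case $k=r=0$ already concerns the density of drawings in which only adjacent edges cross.
\item A $k$-gap-planar graph has density $O(\sqrt{k+1})$; see \cite{Wood25}. So the dependence on $k$ in Theorem~\ref{Main} is not optimal when $r=0$. What is the correct dependence on $k$ for each fixed $r\geq1$?
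\end{itemize}

\end{document}
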